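\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CalD}{\mathcal{D}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\vv}{{\boldsymbol{v}}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\wt}{\widetilde}
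\newcommand{\ol}{\overline}
\newcommand{\fra}{\mathrm{frac}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\Sym}{Sym}

\begin{document}

\title[Shifted quantum affine algebras and the quantum plane]
{Shifted quantum affine algebras, difference operators and the quantum plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg and Tsymbaliuk constructed homomorphisms from shifted quantum affine
algebras to difference operators and to quantized $K$-theoretic Coulomb branches.
We give a short proof of their theorem. The Serre relations are reduced to the
$q$-binomial theorem by exhibiting two $q^2$-commuting difference operators.
The argument needs neither a computer nor shuffle algebras, and it is the same
for every symmetrizable Cartan matrix.
\end{abstract}
\maketitle


\section{Introduction}

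\subsection{Summary}
\

The central result of Finkelberg and Tsymbaliuk in~\cite{ft} is an explicit
homomorphism $\wt\Phi$ from a shifted quantum affine algebra to an algebra of
difference operators~\cite[Theorem~7.1]{ft}, which in types $ADE$ factors through the
quantized $K$-theoretic Coulomb branch of a quiver gauge theory~\cite[Theorem~8.1]{ft}.
This note proves both statements in full. The coproducts and the Laumon spaces
of~\cite{ft} are not discussed here.

The difficulty lies in the Serre relations. Our observation is that each of them is an
identity in the quantum plane $xy=q^2yx$. Let $q=\vv_i$ and $n=-c_{ij}$, and let $P$ be
a linear combination of the modes of $\wt\Phi(e_i(z))$. Moving a summand of
$\wt\Phi(e_j(w))$ past $P$ turns $P$ into another operator $Q$. We find difference
operators $x,y$ such that
\[
  P=x+q^ny,\qquad Q=q^nx+y,\qquad xy=q^2yx,
\]
and from this the Serre relation follows in three lines, for all $n$ at once.
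The other relations come from one telescoping product and the residue theorem.

\subsection{Outline of the paper}
\

\noindent
$\bullet$
In Section~\ref{sqaa}, we fix the notation and list the defining relations.

\medskip
\noindent
$\bullet$
In Section~\ref{serre}, we show that quadratic exchange relations among the summands
of the currents force the Serre relations, see Proposition~\ref{exchange to Serre}.

In~\cite[Appendix~C]{ft}, the Serre relations are expanded by hand for $c_{ij}=-1$ and
checked by computer for $c_{ij}=-2,-3$. The simplest later proof known to us is the
one indicated by Tsymbaliuk~\cite[\S2]{t}; see~\cite{jn} for a recent development of
that method. It has two inputs. The first is a formula for the difference operator
attached to an arbitrary element of a shuffle algebra, whose multiplicativity is a
long verification omitted in~\cite{t}. The second is the validity of the Serre
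relations in the shuffle algebra, which amounts to a symmetrization identity of
Jing~\cite{j,dj}. We need neither input, and we recover Jing's identity in
Remark~\ref{Jing}.

Several of our ingredients are old. The exchange relations go back to~\cite{fo,gklo1}
and are recorded in~\cite[Appendix~C]{ft} and~\cite[\S2]{t}. Lemma~\ref{plane} is a form
of the Serre relation for Feigin's homomorphism attached to the word $(i,j,i)$,
see~\cite{im,b}. The step which seems to be new is formula~\eqref{xy}, which finds a
quantum plane among the difference operators and so links these two facts.

\medskip
\noindent
$\bullet$
In Section~\ref{difference}, we construct $\wt\Phi$, see Theorem~\ref{Homomorphism}.
For the zero shift this homomorphism was announced in~\cite{gklo2}, and its Yangian
versions are in~\cite{gklo1} and~\cite[Appendix~B]{bfn2}. Our use of residues for the
commutator $[e_i(z),f_i(w)]$ is standard, cf.~\cite[Appendix~C]{ft} and, in the elliptic
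case,~\cite[\S3]{k}. We also use these residues to deduce all exchange relations
involving the $f$'s from those for the $e$'s, so that only one half of the algebra
requires a computation.

\medskip
\noindent
$\bullet$
In Section~\ref{Coulomb}, we pass to the Coulomb branch, see
Theorem~\ref{Factored Homomorphism}. This short deduction is the one of~\cite{ft},
modelled on~\cite[Theorem~B.18]{bfn2}. It is the only place where we rely on results
from the literature, namely on the localization embedding of~\cite{bfn1,bfn2}.


\section{Shifted quantum affine algebras}\label{sqaa}

\subsection{The data}
\

Let $(c_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, and choose
$d_i\in\BZ_{>0}$ with $d_ic_{ij}=d_jc_{ji}$. Put $\vv_i:=\vv^{d_i}$, so that
$\vv_i^{c_{ij}}=\vv_j^{c_{ji}}$. Join $i$ and $j$ by a single edge, written $j-i$,
whenever $c_{ij}<0$, and orient the edges arbitrarily. Fix $(a_i)\in\BN^I$ and
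$i_1,\ldots,i_N\in I$, and set
\begin{equation}\label{shift}
  N_i:=\#\{t:i_t=i\},\qquad b_i:=N_i-\sum_{j\in I}c_{ji}a_j.
\end{equation}

The setting of~\cite{ft} is that of a simple Lie algebra $\fg$, with simple roots
$\alpha_i^\vee$, simple coroots $\alpha_i$ and fundamental coweights $\omega_i$.
There one writes $\lambda=\sum_t\omega_{i_t}$ and $\mu=\lambda-\sum_ia_i\alpha_i$,
and then $b_i=\alpha_i^\vee(\mu)$.

\subsection{Algebra $\CU$}
\

Let $R:=\BC(\vv)[\sz_1^{\pm1},\ldots,\sz_N^{\pm1}]$ and $\delta(z):=\sum_{k\in\BZ}z^k$.
The $R$-algebra $\CU$ is generated by invertible elements $\phi_i^\pm$ and by the
coefficients of
\begin{gather*}
  e_i(z)=\sum_{k\in\BZ}e_{i,k}z^{-k},\qquad f_i(z)=\sum_{k\in\BZ}f_{i,k}z^{-k},\\
  \psi^+_i(z)=\sum_{k\geq0}\psi^+_{i,k}z^{-k},\qquad
  \psi^-_i(z)=\sum_{k\leq b_i}\psi^-_{i,k}z^{-k}.
\end{gather*}
The relations, for $i,j\in I$, are
\begin{gather}
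  \text{the elements $\psi^\pm_{i,k}$ and $\phi^\pm_j$ all commute},\tag{U1}\label{U1}\\
  (z-\vv_i^{c_{ij}}w)e_i(z)e_j(w)=(\vv_i^{c_{ij}}z-w)e_j(w)e_i(z),\tag{U2}\label{U2}\\
  (\vv_i^{c_{ij}}z-w)f_i(z)f_j(w)=(z-\vv_i^{c_{ij}}w)f_j(w)f_i(z),\tag{U3}\label{U3}\\
  (z-\vv_i^{c_{ij}}w)\psi^\pm_i(z)e_j(w)=(\vv_i^{c_{ij}}z-w)e_j(w)\psi^\pm_i(z),
  \tag{U4}\label{U4}\\
  (\vv_i^{c_{ij}}z-w)\psi^\pm_i(z)f_j(w)=(z-\vv_i^{c_{ij}}w)f_j(w)\psi^\pm_i(z),
  \tag{U5}\label{U5}\\
  [e_i(z),f_j(w)]=\frac{\delta_{ij}\,\delta(z/w)}{\vv_i-\vv_i^{-1}}
  \left(\psi^+_i(z)-\psi^-_i(z)\right),\tag{U6}\label{U6}\\
  \Sym_{z_1,\ldots,z_m}\sum_{k=0}^m(-1)^k\qbin{m}{k}_{\vv_i}
  e_i(z_1)\cdots e_i(z_k)e_j(w)e_i(z_{k+1})\cdots e_i(z_m)=0,\tag{U7}\label{U7}\\
  \Sym_{z_1,\ldots,z_m}\sum_{k=0}^m(-1)^k\qbin{m}{k}_{\vv_i}
  f_i(z_1)\cdots f_i(z_k)f_j(w)f_i(z_{k+1})\cdots f_i(z_m)=0,\tag{U8}\label{U8}\\
  \psi^+_{i,0}=\prod_{j\in I}(\phi^+_j)^{c_{ji}},\qquad
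  \psi^-_{i,b_i}=\prod_{t:i_t=i}(-\vv_i\sz_t)\prod_{j\in I}(\phi^-_j)^{c_{ji}},
  \tag{U9}\label{U9}\\
  \phi^\pm_ie_j(z)=\vv_i^{\pm\delta_{ij}}e_j(z)\phi^\pm_i,\qquad
  \phi^\pm_if_j(z)=\vv_i^{\mp\delta_{ij}}f_j(z)\phi^\pm_i.\tag{U10}\label{U10}
\end{gather}
In the Serre relations~\eqref{U7} and~\eqref{U8} we assume $i\ne j$ and put
$m=1-c_{ij}$. The Gaussian binomials are built from $[k]_q=(q^k-q^{-k})/(q-q^{-1})$.
For a simple $\fg$, the algebra $\CU$ is
$\CU^{\mathrm{ad}}_{0,\mu}[\sz_1^{\pm1},\ldots,\sz_N^{\pm1}]$ of~\cite[\S7]{ft}.


\section{Serre relations via the quantum plane}\label{serre}

\subsection{An identity in the quantum plane}
\

\begin{Lem}\label{plane}
Let $q=\vv_i$ and $n\in\BN$. Suppose that elements $x,y$ of a $\BC(\vv)$-algebra satisfy
$xy=q^2yx$, and put $P:=x+q^ny$, $Q:=q^nx+y$. Then
\[
  \sum_{k=0}^{n+1}(-1)^k\qbin{n+1}{k}_qP^kQ^{n+1-k}=0.
\]
\end{Lem}

\begin{proof}
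Let $T_l(u):=Pu-q^{2l-n}uQ$. Left and right multiplications commute, so the
$q$-binomial theorem identifies our sum with $(-1)^{n+1}T_n\cdots T_1T_0(1)$.
Since $xy^l=q^{2l}y^lx$, we have
\[
  T_l(y^l)=(q^n-q^{2l-n})\,y^{l+1}.
\]
Thus $T_{n-1}\cdots T_0(1)$ is a multiple of $y^n$, and $T_n(y^n)=0$.
\end{proof}

\subsection{Exchange relations}
\

Let $J=\bigsqcup_{i\in I}J_i$ with $\#J_i=a_i$. Let $\BK$ be the field of rational
functions over $\BC$ in the independent variables $\vv$, $\sz_1,\ldots,\sz_N$ and
$\sw_r^{1/2}$ $(r\in J)$. For $r\in J_i$, let $\sigma_r$ be the automorphism of $\BK$
which multiplies $\sw_r^{1/2}$ by $\vv_i^{-1}$ and fixes the other variables. Put
\[
  \zeta_{ij}(z,w):=\frac{\vv_i^{c_{ij}}z-w}{z-\vv_i^{c_{ij}}w},
  \qquad\text{so that}\qquad \zeta_{ij}(z,w)\zeta_{ji}(w,z)=1.
\]

The next statement is the heart of the proof.

\begin{Prop}\label{exchange to Serre}
Let $\CB$ be a $\BC(\vv)$-algebra containing $\BK$ as a subalgebra. Suppose that
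elements $X_r\in\CB$ $(r\in J)$ satisfy
\begin{align}
  X_r\,g&=\sigma_r(g)X_r && (g\in\BK),\tag{X1}\label{X1}\\
  X_rX_s&=\zeta_{ij}(\sw_r,\sw_s)X_sX_r && (r\in J_i,\ s\in J_j,\ r\ne s).
  \tag{X2}\label{X2}
\end{align}
Then the currents $e_i(z):=\sum_{r\in J_i}\delta(\sw_r/z)X_r$ satisfy~\eqref{U2}
and~\eqref{U7}.
\end{Prop}

\begin{proof}
Both sides of~\eqref{U2} are sums over $(r,s)\in J_i\times J_j$. The terms with $r\ne s$
agree by~\eqref{X2}. The terms with $r=s$ vanish, because of the equality
$(z-\vv_i^2w)\delta(\sw_r/z)\delta(\vv_i^{-2}\sw_r/w)=0$ and the same equality with
$z$ and $w$ interchanged.

We turn to~\eqref{U7}. Fix $i\ne j$, and write $q=\vv_i$, $n=-c_{ij}$. The modes of our
currents are $e_{i,k}=\sum_{r\in J_i}\sw_r^kX_r$. The coefficient of $w^{-l}$
in~\eqref{U7} says that a certain symmetric multilinear map vanishes on the span of the
$e_{i,k}$. In characteristic zero, this can be tested on the diagonal. So let
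\[
  P=\sum_{r\in J_i}\varphi(\sw_r)X_r,\qquad \varphi\in\BC(\vv)[z^{\pm1}],
\]
be an element of this span. Since $e_{j,l}=\sum_{s\in J_j}\sw_s^lX_s$ and each $\sw_s$
commutes with $P$, it is enough to show that for every $s\in J_j$
\begin{equation}\label{one summand}
  \sum_{k=0}^{n+1}(-1)^k\qbin{n+1}{k}_qP^kX_sP^{n+1-k}=0.
\end{equation}

Fix $s$ and define
\begin{equation}\label{xy}
  X'_r:=\frac{\varphi(\sw_r)}{\sw_r-q^n\sw_s}X_r\quad(r\in J_i),\qquad
  x:=\sum_{r\in J_i}\sw_rX'_r,\qquad y:=-\sw_s\sum_{r\in J_i}X'_r.
\end{equation}
Clearly $P=x+q^ny$. By~\eqref{X2},
$X_sX_r=\frac{q^n\sw_r-\sw_s}{\sw_r-q^n\sw_s}X_rX_s$ for $r\in J_i$. Therefore
\[
  X_sP=QX_s\qquad\text{with}\qquad Q=q^nx+y.
\]
Next, by~\eqref{X1},
\[
  xy-q^2yx=-\sw_s\sum_{r,t\in J_i}\left(\sw_r-q^2\sigma_r(\sw_t)\right)X'_rX'_t.
\]
The terms with $r=t$ are zero. Let $r\ne t$. The coefficient of $X_t$ in $X'_t$ is fixed
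by $\sigma_r$, and vice versa, so~\eqref{X2} gives
$(\sw_r-q^2\sw_t)X'_rX'_t=-(\sw_t-q^2\sw_r)X'_tX'_r$. Thus the terms $(r,t)$ and $(t,r)$
cancel, and $xy=q^2yx$. Now~\eqref{one summand} is the identity of Lemma~\ref{plane}
multiplied by $X_s$ on the right.
\end{proof}


\section{Homomorphism to difference operators}\label{difference}

\subsection{Homomorphism $\wt\Phi$}
\

Let $\CalD=\BK\rtimes\BZ^J$ be the algebra obtained from $\BK$ by adjoining commuting
invertible elements $D_r$ $(r\in J)$ with $D_r^{-1}g=\sigma_r(g)D_r^{-1}$. In particular,
$D_r\sw_r^{1/2}=\vv_i\sw_r^{1/2}D_r$ for $r\in J_i$. Let $\wt\CA\subset\CalD$ be the
$R$-subalgebra generated by all $D_r^{\pm1}$, $\sw_r^{\pm1/2}$ and
$(\sw_r-\vv_i^m\sw_s)^{-1}$, where $r\ne s$ lie in the same $J_i$ and $m\in\BZ$.
It is denoted by $\wt\CA^\vv_\fra[\sz_1^{\pm1},\ldots,\sz_N^{\pm1}]$ in~\cite{ft}.

For $i\in I$ and $r\in J_i$, put
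\begin{gather*}
  \Pi_i:=\prod_{s\in J_i}\sw_s^{1/2},\qquad
  Z_i(z):=\prod_{t:i_t=i}\Big(1-\frac{\vv_i\sz_t}{z}\Big),\\
  W_i(z):=\prod_{s\in J_i}\Big(1-\frac{\sw_s}{z}\Big),\qquad
  W_{i,r}(z):=\prod_{s\in J_i\setminus\{r\}}\Big(1-\frac{\sw_s}{z}\Big),\\
  G_{ii}(z):=\frac{\Pi_i^2}{W_i(z)W_i(\vv_i^{-2}z)},\qquad
  G_{ij}(z):=\Pi_j^{c_{ji}}\prod_{p=1}^{-c_{ji}}W_j(\vv_j^{-c_{ji}-2p}z)\quad(j\ne i).
\end{gather*}
Finally, set $\Psi_i(z):=Z_i(z)\prod_{j\in I}G_{ij}(z)$ and
\[
  X_r:=\frac{\Pi_i^2\,Z_i(\sw_r)\prod_{j\to i}G_{ij}(\sw_r)}
            {(\vv_i-\vv_i^{-1})\,W_{i,r}(\sw_r)}\,D_r^{-1},\qquad
  Y_r:=\frac{\prod_{j\leftarrow i}G_{ij}(\vv_i^2\sw_r)}
            {(1-\vv_i^2)\,W_{i,r}(\sw_r)}\,D_r.
\]
These elements lie in $\wt\CA$ and are invertible in $\CalD$. The Laurent expansions of
$\Psi_i(z)$ at $\infty$ and at $0$ will be written $\Psi_i(z)^+$ and $\Psi_i(z)^-$.
Their coefficients also lie in $\wt\CA$.

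\begin{Thm}\label{Homomorphism}
The assignment
\begin{gather*}
  e_i(z)\mapsto\sum_{r\in J_i}\delta\Big(\frac{\sw_r}{z}\Big)X_r,\qquad
  f_i(z)\mapsto\sum_{r\in J_i}\delta\Big(\frac{\vv_i^2\sw_r}{z}\Big)Y_r
  =\sum_{r\in J_i}Y_r\,\delta\Big(\frac{\sw_r}{z}\Big),\\
  \psi_i^\pm(z)\mapsto\Psi_i(z)^\pm,\qquad \phi_i^+\mapsto\Pi_i,\qquad
  \phi_i^-\mapsto(-\vv_i)^{-a_i}\Pi_i^{-1}
\end{gather*}
extends uniquely to a homomorphism of $R$-algebras $\wt\Phi\colon\CU\to\wt\CA$.
\end{Thm}

For a simple $\fg$ this is~\cite[Theorem~7.1]{ft}. Uniqueness is clear, and the relations
may be checked in $\CalD$. We first record how the $X_r$, $Y_r$ and $\Psi_i(z)$ commute.

\subsection{Relations among the summands}
\

\begin{Lem}\label{summands}
Let $r\in J_i$ and $s\in J_j$.

\noindent
\textup{(a)} For every $h\in I$, we have
$\Psi_h(z)=\zeta_{hj}(z,\sw_s)\,\sigma_s(\Psi_h(z))$.

\noindent
\textup{(b)} We have
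\[
  (\vv_i-\vv_i^{-1})X_rY_r=\Res_{z=\sw_r}\Psi_i(z)\frac{dz}{z},\qquad
  (\vv_i-\vv_i^{-1})Y_rX_r=-\Res_{z=\vv_i^2\sw_r}\Psi_i(z)\frac{dz}{z}.
\]

\noindent
\textup{(c)} If $r\ne s$, then
\[
  X_rX_s=\zeta_{ij}(\sw_r,\sw_s)X_sX_r,\qquad Y_rX_s=X_sY_r,\qquad
  Y_sY_r=Y_rY_s\,\zeta_{ij}(\sw_r,\sw_s).
\]
\end{Lem}

\begin{proof}
(a) The only factor of $\Psi_h$ involving $\sw_s$ is $G_{hj}$. For $h\ne j$ and
$c=c_{jh}$, the product telescopes:
\begin{equation}\label{telescope}
  \frac{G_{hj}(z)}{\sigma_s(G_{hj}(z))}
  =\vv_j^{c}\prod_{p=1}^{-c}\frac{z-\vv_j^{c+2p}\sw_s}{z-\vv_j^{c+2p-2}\sw_s}
  =\vv_j^{c}\,\frac{z-\vv_j^{-c}\sw_s}{z-\vv_j^{c}\sw_s}=\zeta_{hj}(z,\sw_s).
\end{equation}
For $h=j$, the same ratio is
$\vv_j^2\frac{(z-\vv_j^{-2}\sw_s)(z-\sw_s)}{(z-\sw_s)(z-\vv_j^2\sw_s)}=\zeta_{jj}(z,\sw_s)$.

(b) Write
\[
  \Psi_i(z)=\frac{H(z)}{(1-\sw_r/z)(1-\vv_i^2\sw_r/z)},\qquad
  H(z):=\frac{\Pi_i^2\,Z_i(z)\prod_{j-i}G_{ij}(z)}{W_{i,r}(z)W_{i,r}(\vv_i^{-2}z)}.
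\]
Among the factors of $H(z)$, only $\Pi_i^2$ involves $\sw_r$. Multiplying out, we see that
both sides of the first formula equal $H(\sw_r)/(1-\vv_i^2)$, and both sides of the second
equal $\vv_i^2H(\vv_i^2\sw_r)/(1-\vv_i^2)$.

(c) Write $X_r=\xi_rD_r^{-1}$ with $\xi_r\in\BK^\times$, and put
$\kappa_{rs}:=\xi_r/\sigma_s(\xi_r)$. Then $X_rX_s=\kappa_{rs}\kappa_{sr}^{-1}X_sX_r$.
If $j\to i$, then $\kappa_{rs}=\zeta_{ij}(\sw_r,\sw_s)$ by~\eqref{telescope}.
If $j=i$, then $\sw_s$ enters $\xi_r$ through the factor $\sw_s/(1-\sw_s/\sw_r)$, so
$\kappa_{rs}=(\vv_i^2\sw_r-\sw_s)/(\sw_r-\sw_s)$. Otherwise $\kappa_{rs}=1$.
Hence $\kappa_{rs}\kappa_{sr}^{-1}=\zeta_{ij}(\sw_r,\sw_s)$ in all cases, which is the
first relation.

The other two are formal consequences. Let $u\in\{\sw_r,\vv_i^2\sw_r\}$, and let $\rho$ be
the residue of $\Psi_i(z)\,dz/z$ at $u$. The automorphism $\sigma_s$ fixes $u$, and
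$\zeta_{ij}(z,\sw_s)$ is regular at $z=u$. So (a) gives
$\rho=\zeta_{ij}(u,\sw_s)\sigma_s(\rho)$, and therefore
\[
  \rho X_s=\zeta_{ij}(u,\sw_s)X_s\rho,\qquad Y_s\rho=\rho Y_s\,\zeta_{ij}(u,\sw_s).
\]
By (b), the first equality for $u=\sw_r$ reads
\[
  X_rY_rX_s=\zeta_{ij}(\sw_r,\sw_s)X_sX_rY_r=X_rX_sY_r,
\]
whence $Y_rX_s=X_sY_r$. The second equality for $u=\vv_i^2\sw_r$ now reads
\[
  Y_sY_rX_r=Y_rX_rY_s\,\zeta_{ij}(\vv_i^2\sw_r,\sw_s)=Y_rY_s\,\zeta_{ij}(\sw_r,\sw_s)X_r,
\]
and we cancel $X_r$ once more.
\end{proof}

\subsection{Proof of Theorem~\ref{Homomorphism}}
\

We denote the generators of $\CU$ and their intended images by the same letters.

\medskip
\noindent
$\circ$ \emph{Compatibility with~\eqref{U1}, \eqref{U9}, \eqref{U10}.}
Relations~\eqref{U1} and~\eqref{U10} are immediate. We have $W_j(\infty)=1$ and
$W_j(z)=(-z)^{-a_j}\Pi_j^2(1+O(z))$. Since $\sum_{p=1}^{-c}(-c-2p)=c$ for $c\leq0$,
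it follows that for all $i,j$
\[
  G_{ij}(\infty)=(\phi_j^+)^{c_{ji}},\qquad
  G_{ij}(z)=(\phi_j^-z^{a_j})^{c_{ji}}(1+O(z)).
\]
By~\eqref{shift}, the series $\Psi_i(z)^+$ and $\Psi_i(z)^-$ thus begin with $z^0$ and
$z^{-b_i}$, respectively, and their leading coefficients are those prescribed
by~\eqref{U9}.

\medskip
\noindent
$\circ$ \emph{Compatibility with~\eqref{U2}, \eqref{U4}, \eqref{U7}.}
The $X_r$ satisfy~\eqref{X1} by definition and~\eqref{X2} by Lemma~\ref{summands}(c).
So Proposition~\ref{exchange to Serre} gives~\eqref{U2} and~\eqref{U7}.
By~\eqref{X1} and Lemma~\ref{summands}(a),
\[
  (z-\vv_i^{c_{ij}}\sw_s)\Psi_i(z)^\pm X_s=(\vv_i^{c_{ij}}z-\sw_s)X_s\Psi_i(z)^\pm
  \qquad(s\in J_j).
\]
Multiplying by $\delta(\sw_s/w)$ on the left and summing over $s$, we get~\eqref{U4}.

\medskip
\noindent
$\circ$ \emph{Compatibility with~\eqref{U3}, \eqref{U5}, \eqref{U8}.}
The previous step used no property of the $X_r$ other than~\eqref{X1} and~\eqref{X2}.
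The $Y_r$ have the same two properties in the opposite algebra $\CalD^{\mathrm{op}}$,
by the equality $gY_r=Y_r\sigma_r(g)$ and the last relation of Lemma~\ref{summands}(c).
Hence the currents $f_i(z)=\sum_{r}Y_r\delta(\sw_r/z)$ satisfy~\eqref{U2}, \eqref{U4},
\eqref{U7} in $\CalD^{\mathrm{op}}$. Read in $\CalD$, these are~\eqref{U3}, \eqref{U5},
\eqref{U8}.

\medskip
\noindent
$\circ$ \emph{Compatibility with~\eqref{U6}.}
We have $e_{i,k}=\sum_{r\in J_i}\sw_r^kX_r$ and $f_{j,l}=\sum_{s\in J_j}Y_s\sw_s^l$.
Summands with $r\ne s$ commute by Lemma~\ref{summands}(c), which settles the case
$i\ne j$. Away from $0$ and $\infty$, the poles of $\Psi_i(z)$ are simple and lie at
$\sw_r$ and $\vv_i^2\sw_r$ $(r\in J_i)$. So Lemma~\ref{summands}(b) yields
\[
  [e_{i,k},f_{i,l}]=\sum_{r\in J_i}\left(\sw_r^{k+l}X_rY_r-(\vv_i^2\sw_r)^{k+l}Y_rX_r\right)
  =\frac{1}{\vv_i-\vv_i^{-1}}\sum_{u\ne0,\infty}\Res_{z=u}z^{k+l}\Psi_i(z)\frac{dz}{z}.
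\]
By the residue theorem, the last sum is the coefficient of $z^{-k-l}$ in
$\Psi_i(z)^+-\Psi_i(z)^-$. This is~\eqref{U6}, and Theorem~\ref{Homomorphism} follows.
\qed

\begin{Rem}\label{Jing}
Take $a_i=n+1$, $a_j=1$ and $\varphi=1$ in~\eqref{xy}, and extract the coefficient of
$\prod_{r\in J_i}D_r^{-1}$ in Lemma~\ref{plane}. Reordering the $X'_r$ by~\eqref{X2} and
removing a common factor, we obtain
\[
  \Sym_{z_1,\ldots,z_{n+1}}\ \prod_{l<l'}\frac{q^2z_l-z_{l'}}{z_l-z_{l'}}\,
  \sum_{k=0}^{n+1}(-1)^k\qbin{n+1}{k}_q\prod_{l\leq k}(z_l-q^nw)\prod_{l>k}(q^nz_l-w)=0.
\]
Up to notation, this is the identity of Jing~\cite{j}, proved directly in~\cite{dj}.
\end{Rem}


\section{$K$-theoretic Coulomb branch}\label{Coulomb}

\subsection{Quiver gauge theories}
\

From now on the Cartan matrix is of type $ADE$, and $\vv_i=\vv$. Let $V_i=\BC^{a_i}$,
$GL(V)=\prod_iGL(V_i)$, and
\[
  \mathbf{N}=\bigoplus_{i\to j}\operatorname{Hom}(V_i,V_j)\oplus
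  \bigoplus_i\operatorname{Hom}(\BC^{N_i},V_i).
\]
Let $\CR$ be the variety of triples of $(GL(V),\mathbf{N})$, see~\cite{bfn1}.
As in~\cite[\S8]{ft}, the quantized Coulomb branch is the convolution algebra
\[
  \CA^\vv_\fra:=K^{(\wt{GL}(V)\times T)_\CO\rtimes\wt\BC^\times}(\CR)
  \otimes_{\BC[\vv^{\pm1}]}\BC(\vv).
\]
Here $T$ is the framing torus with coordinates $\sz_t$. The cover $\wt{GL}(V)$ extracts
square roots $\Pi_i$ of the characters $\det V_i$, and the cover $\wt\BC^\times$ extracts
a square root $\vv$ of the loop rotation character.

The closed orbits in the affine Grassmannian attached to the coweights
$\varpi_{i,1}=(1,0,\ldots,0)$ and $\varpi_{i,1}^*=(0,\ldots,0,-1)$ of $GL(V_i)$ are copies
of $\BP^{a_i-1}$. They carry the tautological quotient line bundle $\CQ_i$ and the
tautological line subbundle $\CS_i$, respectively. For $k\in\BZ$, let
$[\CQ_i^k],[\CS_i^k]\in\CA^\vv_\fra$ be the classes of their $k$-th powers, pulled back
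to the parts of $\CR$ lying over these orbits. If $a_i=0$, these classes are zero.

We use the following facts, for which see~\cite[Remark~3.9(3), \S5]{bfn1}
and~\cite[(A.3), (A.5), Remark~A.8]{bfn2}. Localization to torus fixed points gives an
injective homomorphism of $R$-algebras
$\mathbf{z}^*(\iota_*)^{-1}\colon\CA^\vv_\fra\hookrightarrow\wt\CA$. It is the identity on
the equivariant $K$-theory of a point, which contains $\Pi_i^{\pm1}$ and the symmetric
Laurent polynomials in $\{\sw_r\}_{r\in J_i}$. Moreover,
\begin{align}
  [\CQ_i^k]&\mapsto\sum_{r\in J_i}\sw_r^k\,
  \frac{\prod_{j\leftarrow i}\prod_{s\in J_j}(1-\vv\sw_r/\sw_s)}
       {\prod_{s\in J_i\setminus\{r\}}(1-\sw_s/\sw_r)}\,D_r,\label{Q}\\
  [\CS_i^k]&\mapsto\sum_{r\in J_i}(\vv^{-2}\sw_r)^k\,
  \frac{\prod_{t:i_t=i}(1-\vv\sz_t/\sw_r)\prod_{j\to i}\prod_{s\in J_j}(1-\vv\sw_s/\sw_r)}
       {\prod_{s\in J_i\setminus\{r\}}(1-\sw_r/\sw_s)}\,D_r^{-1}.\label{S}
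\end{align}
These are instances of the fixed point formula on $\BP^{a_i-1}$. The denominators come
from its cotangent spaces, and the numerators from the linear equations cutting out $\CR$.

\subsection{Homomorphism $\ol\Phi$}
\

The statement in~\cite{ft} involves the Cartan series $A_i^\pm(z)\in\CU[[z^{\mp1}]]$.
They have constant terms $(\phi_i^\pm)^{-1}$, their coefficients lie in the commutative
subalgebra generated by the $\psi$'s and $\phi^{\pm1}$'s, and
\begin{equation}\label{A}
  \frac{\prod_{j-i}A_j^+(\vv^{-1}z)}{A_i^+(z)A_i^+(\vv^{-2}z)}=\frac{\psi_i^+(z)}{Z_i(z)},
  \qquad
  \frac{\prod_{j-i}A_j^-(\vv^{-1}z)}{A_i^-(z)A_i^-(\vv^{-2}z)}=
  \frac{z^{b_i}\psi_i^-(z)}{z^{N_i}Z_i(z)}.
\end{equation}
Divide by the constant terms and take logarithms. In each degree, \eqref{A} becomes a
linear system whose matrix specializes to $(-c_{ij})$ at $\vv=1$. So the solution exists
and is unique, both in this subalgebra and, after applying $\wt\Phi$ to the
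right-hand sides, in $\BK$.

\begin{Thm}\label{Factored Homomorphism}
Exactly one homomorphism of $R$-algebras $\ol\Phi\colon\CU\to\CA^\vv_\fra$ satisfies
$\mathbf{z}^*(\iota_*)^{-1}\circ\ol\Phi=\wt\Phi$. With $m_i:=\sum_{j\leftarrow i}a_j$,
it is given by
\begin{gather*}
  e_{i,k}\mapsto\frac{(-1)^{a_i}\vv^{2(k+a_i)+1}}{1-\vv^2}
  \prod_{j\to i}\Pi_j^{-1}\cdot[\CS_i^{k+a_i}],\qquad
  f_{i,k}\mapsto\frac{(-\vv)^{-m_i}\vv^{2k}}{1-\vv^2}
  \prod_{j\leftarrow i}\Pi_j\cdot[\CQ_i^{k-m_i}],\\
  A_i^+(z)\mapsto\Pi_i^{-1}W_i(z),\qquad A_i^-(z)\mapsto(\vv z)^{a_i}\Pi_i^{-1}W_i(z),\\
  \phi_i^+\mapsto\Pi_i,\qquad\phi_i^-\mapsto(-\vv)^{-a_i}\Pi_i^{-1}.
\end{gather*}
\end{Thm}

This is~\cite[Theorem~8.1]{ft}.

\begin{proof}
Since $\mathbf{z}^*(\iota_*)^{-1}$ is injective, by Theorem~\ref{Homomorphism} we only have
to find a preimage of $\wt\Phi(u)$ for each generator $u$ of $\CU$. For $r\in J_i$ and
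$j-i$, we have
\begin{gather*}
  \frac{\Pi_i^2}{W_{i,r}(\sw_r)}=
  \frac{(-1)^{a_i-1}\sw_r^{a_i}}{\prod_{s\in J_i\setminus\{r\}}(1-\sw_r/\sw_s)},\qquad
  G_{ij}(\sw_r)=\Pi_j^{-1}\prod_{s\in J_j}(1-\vv\sw_s/\sw_r),\\
  G_{ij}(\vv^2\sw_r)=(-\vv\sw_r)^{-a_j}\,\Pi_j\prod_{s\in J_j}(1-\vv\sw_r/\sw_s).
\end{gather*}
Substituting these into $\wt\Phi(e_{i,k})=\sum_r\sw_r^kX_r$ and
$\wt\Phi(f_{i,k})=\sum_r(\vv^2\sw_r)^kY_r$, we obtain the stated multiples of~\eqref{S}
and~\eqref{Q}. The elements $\Pi_i^{\pm1}$ and the coefficients of $\Psi_i(z)^\pm$ lie in
the equivariant $K$-theory of a point. Thus $\ol\Phi$ exists and is unique.

Finally, the stated images of $A_i^\pm(z)$ have the required constant terms. They
solve~\eqref{A} with $\Psi_i(z)^\pm$ in place of $\psi_i^\pm(z)$, by the definition of
$\Psi_i$ and by~\eqref{shift}. By uniqueness of the solution, they equal
$\ol\Phi(A_i^\pm(z))$.
\end{proof}


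\end{document}
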